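\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{\textsc{Theorem}}[section]
\newtheorem{lemma}{\textsc{Lemma}}[section]
\newtheorem{proposition}{\textsc{Proposition}}[section]
\newtheorem{corollary}{\textsc{Corollary}}[section]
\newtheorem{condition}{\textsc{Condition}}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tm}{\underline{T}}
\newcommand{\dm}{\underline{\delta}}

\begin{document}

\title{\bf Dispersion of Time Preferences and the Dimensionality Condition in the Folk Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Under a common discount factor, the folk theorem requires a dimensionality condition on the stage game. Unequal discounting can replace this condition, but it has not been known how unequal it must be, or whether it still can when actions are hidden. This paper shows that, with three or more players and perfect monitoring, the folk theorem holds for all games having a strictly individually rational payoff if and only if the horizons $1/(1-\delta_i)$ of every two players differ by an amount tending to infinity. It also proves a folk theorem for imperfect public monitoring that needs neither full dimensionality nor fixed relative patience. The results use no public randomization, allow mixed actions to be unobservable, and come with explicit rates.
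\end{abstract}

\section{Introduction}\label{section:Introduction}

The parties to a long-term relationship are seldom equally patient. Firms in a cartel borrow at different interest rates, and governments bound by a treaty face different prospects of staying in office. The folk theorem, however, is usually stated for a common discount factor, and in that form it has a well-known exception. If two players have the same preferences over outcomes, one cannot be punished while the other is rewarded, and feasible, strictly individually rational payoffs may be unattainable however patient the players are \citep{FM1986}. The theorem is therefore proved under a dimensionality condition: non-equivalent utilities (NEU) when actions are observed \citep{ADS1994}, and full dimensionality when they are not \citep{FLM1994}.

Players who discount differently rank streams of outcomes differently even if they rank single outcomes alike. Under perfect monitoring this is enough to restore the folk theorem, provided that relative patience is held fixed as the discount factors tend to one \citep{GLT2011,CT2012}. Under imperfect public monitoring, the known folk theorem for unequal discounting assumes both fixed relative patience and full dimensionality \citep{Sugaya2015}. Two questions remain. How different must the discount factors be for the dimensionality condition to become unnecessary? Can it be dropped when actions are hidden?

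We answer the first question exactly. Call $T_i=1/(1-\delta_i)$ the horizon of player $i$. Suppose that every horizon is at least $D$, and that any two players with equivalent utilities have horizons at least $D$ periods apart. Then every feasible and sequentially individually rational payoff is within $O(D^{-1/2})$ of a subgame perfect payoff (Theorem~\ref{Theorem: perfect}). Nothing else is asked of the discount factors. Conversely, if there are at least three players and two horizons stay a bounded distance apart, the folk theorem fails in some game (Theorem~\ref{Theorem: iff}). For players of similar patience, the critical difference between discount factors is thus of order $(1-\delta)^2$. Fixed relative patience imposes a difference of order $1-\delta$.

The answer to the second question is yes. We introduce a number $K(\delta)$, which measures how much the stream of stage payoffs must be distorted to pay one player without affecting any other. Under the rank conditions of \citet{FLM1994}, the folk theorem holds whenever $K(\delta)$ is small relative to the square root of the shortest horizon (Theorem~\ref{Theorem: imperfect}). This covers stage games of any dimension when the ratios of horizons stay away from one. It also covers full-dimensional games when the discount factors tend to one at arbitrary speeds (Corollary~\ref{Corollary: imperfect}). The square root cannot be improved, as there is a game in which the condition is also necessary (Theorem~\ref{Theorem: partnership}).

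To prove these results, we work with streams of stage payoffs and do not pass to a limit payoff set, which need not exist when relative patience varies. The map from a stream to the players' valuations of it is linear, and inverting it amounts to interpolating a polynomial at the discount factors. We bound the coefficients of such polynomials uniformly in the discount factors. One bound lets a single path of pure actions replace public randomization for all players at once. Another lets a stream confined to a low-dimensional feasible set carry transfers in every direction.

\emph{Related Literature}.---This paper belongs to the literature on repeated games with unequal discounting, which begins with the two-player analysis of \citet{LP1999}. They show that intertemporal trade enlarges the feasible set and that individual rationality must be imposed at every date. We use their benchmark. For a common discount factor, the limit equilibrium set without a dimensionality condition is studied by \citet{Wen1994} and \citet{FLT2007}; it can be strictly smaller than the benchmark.

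The subsequent work falls into two groups. The first weakens the dimensionality condition under perfect monitoring. \citet{Chen2008} and \citet{GLT2011} do so for particular games with one-dimensional payoffs. \citet{CT2012}, the closest antecedent of Section~\ref{section:Horizons}, treat general games by means of a dynamic version of NEU and of player-specific punishments that vary over time. We use punishments of this kind and determine the separation of horizons at which they work. The second group keeps a dimensionality condition. \citet{Sugaya2015}, the closest antecedent of Section~\ref{section:Signals}, characterizes the limit set under public monitoring and derives a folk theorem from rank conditions. \citet{DG2022} dispense with public randomization under perfect monitoring and ask which payoffs are sustained by some vector of discount factors. Our bounds apply to every vector. For a common discount factor they reduce to the rates $(1-\delta)^{1/2}$ and $(1-\delta)^{1/4}$, which \citet{HT2016} show to be tight under perfect and imperfect monitoring, respectively.

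Section~\ref{section:Setup} introduces the model. Sections~\ref{section:Horizons} and~\ref{section:Signals} give the results for perfect and imperfect monitoring. Section~\ref{section:Application} applies them to two games, and Section~\ref{section:Conclusion} discusses what remains open. The proofs are in the Appendix.

\section{The Setup}\label{section:Setup}

There are $n\geq2$ players with finite action sets $A_i$. Let $A=\prod_iA_i$, and let $g:A\to\R^n$ be the stage payoff function, extended to lotteries by expectation. We normalize each mixed minmax payoff $\min_{\alpha_{-i}}\max_{a_i}g_i(a_i,\alpha_{-i})$ to zero, where the opponents of $i$ randomize independently. Let $F$ be the convex hull of $g(A)$ and $L$ the linear span of $F-F$. We write $|\cdot|$ for the Euclidean norm and $\one_i$ for the $i$th unit vector. The following standard condition is maintained throughout.

\begin{condition}[Strict individual rationality]\label{condition: IR}
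The set $F$ contains a vector whose coordinates are all positive.
\end{condition}

Fix such a vector $v$ in the relative interior of $F$. The condition implies that no $g_i$ is constant, but it allows $L$ to be one-dimensional.

The game is played in periods $t=0,1,\ldots$. After each period the players observe a signal $y$, drawn from a finite set $Y$ with probability $\pi(y|a)$. Monitoring is perfect if $y=a$. There is no public randomization device. Player $i$ has discount factor $\delta_i\in(0,1)$ and horizon $T_i=1/(1-\delta_i)$. Put $\dm=\min_i\delta_i$, $\Tm=\min_iT_i$, and $\Delta=\operatorname{diag}(\delta_1,\ldots,\delta_n)$. A stream is a bounded sequence $u=(u_0,u_1,\ldots)$ in $\R^n$. Its total and average values are
$$V(u)=\sum_{t\geq0}\Delta^tu_t,\qquad W(u)=(I-\Delta)V(u),$$
and its shift is $\sigma u=(u_1,u_2,\ldots)$. The feasible and sequentially individually rational streams, and their payoffs, are
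$$S(\delta)=\{u: u_t\in F\text{ and }V(\sigma^tu)\geq0\text{ for all }t\},\qquad F^*(\delta)=W(S(\delta)).$$

Let $E(\delta)$ be the set of average payoffs of perfect public equilibria (PPE). Under perfect monitoring these are the subgame perfect equilibria. Each player can secure zero after every public history, so the expected stage payoffs of a PPE form a stream in $S(\delta)$. Hence $E(\delta)\subseteq F^*(\delta)$. Define
$$\varepsilon(\delta)=\sup_{w\in F^*(\delta)}\ \inf_{w'\in E(\delta)}|w-w'|.$$
A sequence of discount vectors is \emph{patient} if $\Tm\to\infty$ along it. The \emph{folk theorem holds} along the sequence if $\varepsilon(\delta)\to0$. We shall prove exact inclusions for the sets
$$F^*_\theta(\delta)=(1-\theta)F^*(\delta)+\theta v,\qquad \theta\in(0,1].$$
Since $F^*(\delta)$ is bounded uniformly in $\delta$, the inclusion $F^*_\theta(\delta)\subseteq E(\delta)$ gives $\varepsilon(\delta)=O(\theta)$. Constants, including those implicit in $O(\cdot)$, may depend on $g$, $\pi$, and $v$, but never on $\delta$ or $\theta$.

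\section{Conditions concerning Horizons and Folk Theorems}\label{section:Horizons}

In this section monitoring is perfect. Players $i$ and $j$ are \emph{equivalent}, written $i\sim j$, if $g_j$ is a positive affine transformation of $g_i$. Let
$$D(\delta)=\min\Big(\{\Tm\}\cup\{|T_i-T_j|: i\neq j,\ i\sim j\}\Big).$$

\begin{theorem}\label{Theorem: perfect}
There is a constant $C$ such that, for all $\delta\in(0,1)^n$ and $\theta\in(0,1]$,
$$\theta^2D(\delta)\geq C\quad\Longrightarrow\quad F^*_\theta(\delta)\subseteq E(\delta).$$
In particular, $\varepsilon(\delta)=O(D(\delta)^{-1/2})$.
\end{theorem}

Under NEU we have $D(\delta)=\Tm$, so the folk theorem holds along every patient sequence. To see why differences of horizons matter when NEU fails, consider two players with identical stage payoffs. A stream that starts low and ends high can be bad for the less patient of them and good for the more patient. If their horizons are similar, the amounts at stake, measured in total payoffs, are of order $|T_i-T_j|$. The cost of carrying out a punishment of given length does not grow with patience. A large absolute difference of horizons therefore suffices, even if their ratio is close to one. The next result shows that no less will do.

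\begin{theorem}\label{Theorem: iff}
Assume $n\geq3$, and fix a patient sequence of discount vectors. The following conditions are equivalent:\\
(i) The folk theorem holds along the sequence for every $n$-player stage game satisfying Condition~\ref{condition: IR}.\\
(ii) $|T_i-T_j|\to\infty$ for all $i\neq j$.
\end{theorem}

{\bf Remark}. Condition (ii) says that $|\delta_i-\delta_j|/[(1-\delta_i)(1-\delta_j)]\to\infty$. It is not enough that the discount factors be distinct, although the players then have non-equivalent utilities in the repeated game. For instance, (ii) fails for the horizons $T_i=T+i$ and holds for $T_i=T+i\log T$ as $T\to\infty$.

\section{Conditions concerning Signals and Folk Theorems}\label{section:Signals}

Under perfect monitoring a deviator can be identified, and punishments are never carried out on the equilibrium path. With noisy signals, continuation payoffs must keep responding to the signal. We first recall the conditions that make the signal informative enough for this purpose.

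A mixed profile $\alpha$ has \emph{individual full rank} for $i$ if the vectors $\pi(\cdot|a_i,\alpha_{-i})$, $a_i\in A_i$, are linearly independent. It has \emph{pairwise full rank} for $i\neq j$ if these vectors and the corresponding vectors for $j$ together span a space of dimension $|A_i|+|A_j|-1$.

\begin{condition}[Full rank]\label{condition: rank}
Every pure profile has individual full rank for every player. For every pair of players, some mixed profile has pairwise full rank.
\end{condition}

\begin{condition}[Strong full rank]\label{condition: strong}
Every pure profile has pairwise full rank for every pair. For every $i$, some profile at which $i$ best responds and receives zero has individual full rank for every $j\neq i$.
\end{condition}

Condition~\ref{condition: rank} is that of \citet{FLM1994}. Condition~\ref{condition: strong} implies it and is used only to obtain a rate. In place of full dimensionality we use the \emph{cost of targeted transfers},
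\begin{equation}\label{equation: K}
K(\delta)=\inf\Big\{\sum_{i=1}^n\sum_{t\geq0}|h^i_t|:\ h^i_t\in L\text{ for all }i,t,\text{ and }V(h^i)=\one_i\text{ for all }i\Big\},
\end{equation}
with $\inf\emptyset=\infty$. The stream $h^i$ moves stage payoffs only in feasible directions, and it is worth one unit to player $i$ and nothing to anyone else. Note that $K(\delta)\geq n$, with equality when $L=\R^n$.

\begin{theorem}\label{Theorem: imperfect}
Under Condition~\ref{condition: rank}, for every $\theta\in(0,1]$ there is $\eta(\theta)>0$ such that, for all $\delta\in(0,1)^n$,
$$K(\delta)^2/\Tm\leq\eta(\theta)\quad\Longrightarrow\quad F^*_\theta(\delta)\subseteq E(\delta).$$
Under Condition~\ref{condition: strong}, one can take $\eta(\theta)=c\theta^4$ for a constant $c>0$, so that $\varepsilon(\delta)=O\big(K(\delta)^{1/2}\,\Tm^{-1/4}\big)$.
\end{theorem}

To apply the theorem we need to bound $K(\delta)$. By the invertibility of the Vandermonde matrix, one scalar stream can be given arbitrary values at finitely many distinct discount factors; see \citet[Lemma~A.1]{Ma2026}. The next proposition is a quantitative form of this fact. Call a set $J$ of players \emph{independent} if $L$ projects onto $\R^J$. Every singleton is independent.

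\begin{proposition}\label{Proposition: K}
For each $i$, let $J_i$ be an independent set containing $i$, and suppose that $T_i$ does not belong to the set $\mathcal T_i=\{T_j:j\notin J_i\}$. Then
$$K(\delta)=O\bigg(\max_i\prod_{T\in\mathcal T_i}\frac{\max\{T_i,T\}}{|T_i-T|}\bigg).$$
\end{proposition}

Taking $J_i=\{1,\ldots,n\}$ or $J_i=\{i\}$ gives the following consequence of Theorem~\ref{Theorem: imperfect}.

\begin{corollary}\label{Corollary: imperfect}
Under Condition~\ref{condition: rank}, the folk theorem holds along a patient sequence in each of the following cases:\\
(i) $F$ has dimension $n$.\\
(ii) $F$ has any dimension, and $\omega^{n-1}\sqrt{\Tm}\to\infty$, where $\omega=\min_{i\neq j}|T_i-T_j|/\max\{T_i,T_j\}$.
\end{corollary}

Case (i) removes the assumption of fixed relative patience from the folk theorem of \citet{Sugaya2015}. Case (ii) removes full dimensionality. It applies, in particular, when the players have fixed and distinct discount rates and the length of a period shrinks to zero.

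\section{Application}\label{section:Application}

Consider first the counterexample of \citet{FM1986}. Three players each choose one of two actions. All receive $1$ if the three choices agree, and $0$ otherwise. The minmax payoff is zero, yet under a common discount factor every subgame perfect equilibrium pays at least $1/4$. Now let the horizons be $T$, $T+B$, and $T+2B$, with $B\leq T$. By Theorem~\ref{Theorem: perfect}, some equilibrium pays every player $O(B^{-1/2})$. If $B\to\infty$ and $B/T\to0$, the gains from intertemporal trade vanish and the feasible set shrinks to the diagonal. The bound of $1/4$ disappears all the same.

The second game shows that noise can raise the required difference of horizons. Four partners each choose whether to work ($a_i=0$) or shirk ($a_i=1$). Put
$$q_1=2a_1-a_2+a_3,\qquad q_2=-a_1+2a_2+a_4.$$
The signal takes the values $0,1,2$, with $\pi(y|a)=1/3+q_y/30$ for $y=1,2$. The expected payoffs are
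\begin{equation}\label{equation: partnership}
\begin{aligned}
g_1&=3a_1-2q_1-2q_2, &\qquad g_3&=3a_3-q_1+2q_2,\\
g_2&=3a_2-2q_1-2q_2, & g_4&=3a_4+2q_1-q_2.
\end{aligned}
\end{equation}
Thus each partner gets a private benefit of $3$ from shirking and a payment that depends on the signal. The minmax payoffs are $(-5,-5,-2,-2)$, which we leave unnormalized. Joint work pays everyone zero, so Condition~\ref{condition: IR} holds after normalization. Shirking by the four partners changes $(q_1,q_2)$ by $(2,-1)$, $(-1,2)$, $(1,0)$, and $(0,1)$, respectively. No two of these vectors are parallel, so every profile has pairwise full rank. Finally,
\begin{equation}\label{equation: relations}
g_3=-2g_1+g_2,\qquad g_4=g_1-2g_2.
\end{equation}
Hence $F$ is two-dimensional, NEU holds, and $\{1,2\}$ and $\{3,4\}$ are independent sets.

\begin{theorem}\label{Theorem: partnership}
In the game \eqref{equation: partnership}, fix a patient sequence with $T_1=T_2=T$ and $T_3=T_4=T'$. The following conditions are equivalent:\\
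(i) The folk theorem holds along the sequence.\\
(ii) $|T-T'|/\sqrt{\Tm}\to\infty$.\\
(iii) $K(\delta)^2/\Tm\to0$.
\end{theorem}

If actions were observed, this game would satisfy the folk theorem with no difference in patience at all. With the given signal, incentives require shocks to continuation payoffs in directions outside $L$. Over one horizon these shocks accumulate to order $\sqrt T$, while unequal discounting leaves room of order $|T-T'|$ to absorb them.

\section{Conclusion}\label{section:Conclusion}

The dimensionality condition in the folk theorem can be replaced by small differences in patience. Under perfect monitoring with at least three players, it is dispensable in all games precisely when the horizons differ pairwise by a diverging number of periods. Under imperfect public monitoring, it is dispensable when targeted transfers cost little relative to the square root of the shortest horizon. Neither result requires the players to become patient at comparable speeds.

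Our condition for imperfect monitoring is necessary in the game of Section~\ref{section:Application}, but not in every game. A richer signal may let incentives be provided mostly within $L$. It remains to find the exact threshold for each monitoring structure, and in particular to determine which noisy structures share the threshold of Theorem~\ref{Theorem: iff}.

\appendix
\section{Proofs}

Let $\bar g=\max_{i,a}|g_i(a)|$, and let $\Pi$ be the orthogonal projection onto $L$. Because $v$ is in the relative interior of $F$, it is the payoff of a lottery on $A$ with full support. We can therefore fix $\rho\in(0,1)$ and $\zeta_0>0$ such that every point $w$ of
$$U=\{v+e: e\in L,\ |e|\leq2\rho\}$$
is the payoff of a lottery giving each profile probability at least $\zeta_0$, and satisfies
\begin{equation}\label{equation: U}
\rho\leq w_i\leq\max_ag_i(a)-\rho\quad\text{for all }i.
\end{equation}
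For a polynomial $q$, let $\|q\|$ be the sum of the absolute values of its coefficients. This norm is submultiplicative.

\subsection{Proof of Theorem~\ref{Theorem: perfect}}

We need three lemmas. The first replaces lotteries by pure actions, as \citet{FM1991} do for a common discount factor. Its proof filters rounding errors through a polynomial that vanishes at every discount factor. This device comes from the study of simultaneous expansions of real numbers \citep{Gunturk2008}, and polynomials of the form we use appear in \citet{HS2017}.

\begin{lemma}\label{lemma: pure}
Let $0<\zeta\leq1/|A|$ and $m=\lceil4^n|A|/\zeta\rceil$, and suppose that $\Tm\geq2m$. Let $u_t=g(p_t)$, where each lottery $p_t$ gives every profile probability at least $\zeta$. Then there are pure profiles $a_t$ such that the stream $\hat u_t=g(a_t)$ satisfies $V(\hat u)=V(u)$ and
$$|V_i(\sigma^t\hat u)-V_i(\sigma^tu)|\leq C_1:=2|A|\bar g(1+n4^n)\quad\text{for all }i,t.$$
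\end{lemma}

\begin{proof}
By Bernoulli's inequality, every $\delta_i^m$ lies in $[1/2,1]$. Let $q(x)=\sum_{l<n}q_lx^l$ be the polynomial of least degree that interpolates $\varphi(x)=x^{-1/m}-1$ at the distinct values among the $\delta_i^m$. On $[1/2,1]$ we have $|\varphi^{(k)}|/k!\leq2^{k+1}/m$ for all $k\geq0$, so the $k$th divided differences of $\varphi$ obey the same bound. The $k$th Newton basis polynomial has norm at most $2^k$. Hence
$$\|q\|\leq\sum_{k<n}2^{2k+1}/m\leq4^n/m\leq\zeta/|A|.$$
The polynomial $H(x)=1-x-xq(x^m)=\sum_kH_kx^k$ vanishes at each $\delta_i$. Its degree is at most $nm$, so $\sum_kk|H_k|\leq1+n4^n$.

Regard lotteries as vectors in $\R^A$, and set $e_t=0\in\R^A$ for $t<0$. For $t\geq0$, put
$$y_t=e_{t-1}+\sum_lq_le_{t-1-lm}+p_t,$$
let $a_t$ index a largest coordinate of $y_t$, and put $e_t=y_t-\one_{a_t}$. We claim that the coordinates of $e_t$ sum to zero and are all at least $\zeta-1$. These properties imply $\|e_t\|_\infty\leq|A|$ and $\|e_t\|_1\leq2|A|$. Suppose that they hold before date $t$. Then the coordinates of $y_t$ sum to one, and each is at least $(\zeta-1)-|A|\|q\|+\zeta\geq\zeta-1$. The largest is at least $1/|A|\geq\zeta$. So they hold at $t$, and the claim follows by induction.

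By construction, $p_t-\one_{a_t}=\sum_kH_ke_{t-k}$. Therefore
$$\sum_{\tau\geq t}\delta_i^{\tau-t}(p_\tau-\one_{a_\tau})
=H(\delta_i)\sum_{\tau\geq t}\delta_i^{\tau-t}e_\tau+\sum_kH_k\sum_{l=1}^k\delta_i^{k-l}e_{t-l}.$$
The first term on the right is zero. The second is zero at $t=0$, and its $\ell^1$ norm never exceeds $2|A|(1+n4^n)$. Taking the inner product with $(g_i(a))_{a\in A}$ proves the lemma.
\end{proof}

The second lemma selects a minmax profile at which players who share, or exactly oppose, the interests of the punished player are willing to randomize. It is a version of the team-maxmin theorem of \citet{vSK1997}.

\begin{lemma}\label{lemma: minmax}
For each $i$ there is a mixed profile $m^i$ at which $i$ best responds, $g_i(m^i)=0$, and $g_i(a_j,m^i_{-j})=0$ for every $j\neq i$ and every $a_j$ in the support of $m^i_j$.
\end{lemma}

\begin{proof}
Let $\alpha_{-i}$ minmax player $i$, and let $B$ be the set of his pure best replies to it. Consider perturbations $\beta=(\beta_j)_{j\neq i}$, where $\beta_j\in\R^{A_j}$ sums to zero and vanishes off the support of $\alpha_j$. The derivatives of $(g_i(a_i,\alpha_{-i}))_{a_i\in B}$ in these directions form a linear subspace of $\R^B$. It contains no strictly negative vector, for otherwise a small perturbation would hold $i$ below his minmax payoff. By Gordan's theorem, the subspace is orthogonal to some probability vector $\alpha_i$ on $B$. Put $m^i=(\alpha_i,\alpha_{-i})$. Perturbing one player $j$ at a time shows that $g_i(a_j,m^i_{-j})$ is constant on the support of $\alpha_j$. The constant is $g_i(m^i)=0$.
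\end{proof}

The third lemma gives a quantitative form of the dynamic player-specific punishments of \citet{CT2012}.

\begin{lemma}\label{lemma: punishments}
There is a constant $c_1>0$ with the following property. If $D=D(\delta)\geq2$, there are streams $s^0,\ldots,s^n$, with $s^0_t=v$, $s^i_t-v\in L$, and $|s^i_t-v|\leq\rho$, such that for every player $k$ and date $t$,
$$V_k(\sigma^ts^k)\geq V_k(s^k),\qquad V_k(\sigma^ts^i)\geq V_k(s^k)+c_1D\quad\text{for }i\in\{0,\ldots,n\}\setminus\{k\}.$$
\end{lemma}

\begin{proof}
Put $b^0=0$ and $b^i=\Pi\one_i/|\Pi\one_i|$ for $i\geq1$; the latter is defined because $g_i$ is not constant. Two players $i,k$ are equivalent if and only if $b^i=b^k$, and $b^i_k=|\Pi\one_k|\,b^i\cdot b^k$. Hence there is a constant $\gamma\in(0,1]$ such that $b^k_k-b^i_k\geq\gamma$ whenever $i=0$ or $i\not\sim k$.

Take one equivalence class and label its members $1,\ldots,r$ so that $T_1<\cdots<T_r$. For $l<r$, let $M_l=(T_l+T_{l+1})/2\geq3$ and define
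$$\phi^l_t=\frac12-\Big(1-\frac1{M_l-1}\Big)^t,\qquad f^i_t=\sum_{l=i}^{r-1}\phi^l_t.$$
These sequences are nondecreasing in $t$, and $|f^i_t|\leq n/2$. For a member $k$ of the class, summing the geometric series gives
$$\sum_t\delta_k^t\phi^l_t=\frac{T_k(T_k-M_l)}{2(T_k+M_l-2)}.$$
This is positive if $l<k$ and negative if $l\geq k$. With $d=|T_k-M_l|\geq D/2$, its absolute value is at least
$$\frac{T_kd}{2(2T_k+d)}=\frac1{4/d+2/T_k}\geq\frac D{10}.$$
Now $f^i-f^k$ equals $\sum_{l=i}^{k-1}\phi^l$ if $i<k$, and $-\sum_{l=k}^{i-1}\phi^l$ if $i>k$. In both cases,
\begin{equation}\label{equation: sorting}
\sum_t\delta_k^t(f^i_t-f^k_t)\geq D/10.
\end{equation}

Carry out this construction in every class. Put $\beta=\gamma/(2n)$ and
$$s^i_t=v+\frac\rho2(\beta f^i_t-1)b^i,\qquad i=1,\ldots,n.$$
Since $|\beta f^i_t|\leq\gamma/4$, we have $|s^i_t-v|\leq\rho$. If $i=0$ or $i\not\sim k$, the $k$th coordinate of any term of $s^i$ exceeds that of any term of $s^k$ by at least $\rho\gamma/4$. The total values to $k$ then differ by at least $\rho\gamma T_k/4\geq\rho\gamma D/4$. If $i\sim k$, including the case $i=k$, the $k$th coordinate of $s^i_t$ is nondecreasing in $t$, so $V_k(\sigma^ts^i)\geq V_k(s^i)$. If moreover $i\neq k$, then \eqref{equation: sorting} and $b^k_k\geq\gamma$ give $V_k(s^i)-V_k(s^k)\geq\rho\beta\gamma D/20$. Take $c_1=\rho\beta\gamma/20$.
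\end{proof}

We now prove the theorem. Assume $\theta^2D\geq C$, where $C\geq2$ is chosen below, and fix a target stream $\underline u^0\in S(\delta)$. The set $S(\delta)$ is compact in the product topology and is mapped into itself by $\sigma$. For each player $k$, let $\underline u^k$ minimize the continuous function $V_k$ on it. Define
$$u^i=(1-\theta)\underline u^i+\theta s^i\quad(i=0,\ldots,n),\qquad z_k=V_k(u^k).$$
By \eqref{equation: U}, $(1-\delta_k)z_k\geq\theta\rho$. By Lemma~\ref{lemma: punishments}, for all $t$,
\begin{equation}\label{equation: ordering}
V_k(\sigma^tu^k)\geq z_k,\qquad V_k(\sigma^tu^i)\geq z_k+c_1\theta D\quad(i\neq k).
\end{equation}

\textbf{Step 1: Compensation for randomizing.} A deviator will be minmaxed for
$$P=\lceil2(\bar g+C_1)/(\theta\rho)\rceil$$
periods. Let $N_i$ be the set of players $j$ for whom $g_j$ is not an affine function of $g_i$. For $j\in N_i$, fix $d^{ij}\in L$ with $d^{ij}_i=0$ and $d^{ij}_j=1$, and define the stream
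$$\psi^{ij}_t=(1-\delta_j\dm)\,\dm^{\,t}d^{ij}.$$
Its $i$th coordinate is zero, $V_j(\psi^{ij})=1$, $\sup_t|\psi^{ij}_t|\leq2|d^{ij}|/\Tm$, and $\sum_t|\psi^{ij}_t|\leq2|d^{ij}|$. Given the profiles $a_0,\ldots,a_{P-1}$ realized while $i$ is minmaxed, put
$$X_j=-\sum_{t<P}\delta_j^{t-P}g_j(a_{t,j},m^i_{-j}),\qquad u^{i,X}=u^i+\sum_{j\in N_i}X_j\psi^{ij}.$$
If $\Tm\geq2P$, then $\delta_j^P\geq1/2$ and $|X_j|\leq2\bar gP$. In that case, for a constant $C_2$,
$$\sup_t|u^{i,X}_t-u^i_t|\leq C_2P/\Tm,\qquad\sum_t|u^{i,X}_t-u^i_t|\leq C_2P.$$
Since $P=O(1/\theta)$ and $\Tm\geq D\geq C/\theta^2$, we can choose the constant $C$ so that
\begin{equation}\label{equation: choice}
\Tm\geq2P,\quad \Tm\geq2\Big\lceil\frac{4^n|A|}{\theta\zeta_0}\Big\rceil,\quad \frac{C_2P}{\Tm}\leq\theta\rho,\quad c_1\theta D\geq(C_2+2\bar g)P.
\end{equation}
Every term of $u^0$ and of each $u^{i,X}$ then lies in $(1-\theta)F+\theta U$. Lemma~\ref{lemma: pure}, with $\zeta=\theta\zeta_0$, provides a pure path for each of these streams.

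\textbf{Step 2: Strategies.} Play begins on the path for $u^0$. If player $i$ leaves a prescribed pure path, his punishment begins: $m^i$ is played for $P$ periods, followed by the path for $u^{i,X}$. During these $P$ periods the actions of $i$ are ignored, while a player $k\neq i$ who acts outside the support of $m^i_k$ triggers his own punishment. If several players trigger punishments at once, the one with the lowest index is punished. The average payoff of this strategy profile is $W(u^0)=(1-\theta)W(\underline u^0)+\theta v$.

\textbf{Step 3: Incentives.} It suffices to check one-shot deviations. Player $k$'s total payoff at the start of his punishment is $\delta_k^Pz_k\geq0$, and
$$z_k-\delta_k^Pz_k=(1-\delta_k)z_k\sum_{t<P}\delta_k^t\geq\theta\rho P/2\geq\bar g+C_1.$$
A deviation that triggers his punishment therefore yields at most $z_k-C_1$. By \eqref{equation: ordering}, conforming yields at least $z_k-C_1$ on a path that follows his own punishment, and at least $z_k+c_1\theta D-C_2P-C_1$ on any other pure path. While $i\neq k$ is being minmaxed and $\tau\leq P$ periods remain, conforming yields at least
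$$-\bar gP+\delta_k^\tau V_k(u^i)-C_2P\geq z_k+c_1\theta D-(C_2+2\bar g)P,$$
where we use $(1-\delta_k^\tau)|V_k(u^i)|\leq\tau\bar g$. By \eqref{equation: choice}, triggering a punishment is never profitable.

It remains to consider deviations, while $i$ is minmaxed, that trigger no punishment. Player $i$ is best responding and his action does not affect future play. For $k\neq i$, a choice within the support of $m^i_k$ affects his expected payoff only through the current stage payoff and, if $k\in N_i$, through $X_k$. If $k\in N_i$, the two effects cancel, because $V_k(\psi^{ik})=1$ and the pure path delivers $V(u^{i,X})$ exactly. If $k\notin N_i$, then $g_k$ is an affine function of $g_i$, so his stage payoff is constant on the support by Lemma~\ref{lemma: minmax}. The profile is thus subgame perfect. \qed

\subsection{Proof of Theorem~\ref{Theorem: iff}}

The implication (ii)$\Rightarrow$(i) follows from Theorem~\ref{Theorem: perfect}. Suppose that (ii) fails. After relabeling the players and passing to a subsequence, we have $0\leq T_2-T_1\leq B$ for a fixed $B$.

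Let $A_1=A_2=\{0,1\}$ and $A_3=\{1,2\}$, and give any other player a single action. All players receive $a_{a_3}$, the action of the player named by player $3$. Every minmax payoff is zero, Condition~\ref{condition: IR} holds, and $0\in F^*(\delta)$. Let $\ell$ be the infimum of player $1$'s total payoffs over subgame perfect equilibria. Suppose that the folk theorem holds, so that $\ell/T_1\to0$.

Stage payoffs are common and nonnegative, so player $2$'s total payoff is never less than player $1$'s. In particular, it is at least $\ell$ in every equilibrium. Take an equilibrium whose total payoffs $z$ satisfy $z_1\leq\ell+1/4$. In the first period, one of players $1$ and $2$ is named with probability at least $1/2$. By choosing action $1$ he obtains at least $1/2+\delta_1\ell$. Hence $z_2\geq1/2+\delta_1\ell$, and
\begin{equation}\label{equation: wedge}
z_2-z_1\geq1/4-\ell/T_1\to1/4.
\end{equation}

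Let $x_t\in[0,1]$ be the expected stage payoff in this equilibrium. We have $z_2-z_1=\sum_t(\delta_2^t-\delta_1^t)x_t\leq B$, so $z_2/T_2\to0$. For $\delta_2\geq1/2$ we have $\sum_tt^2\delta_2^{t-2}\leq4T_2^3$. By the Cauchy--Schwarz inequality,
$$z_2-z_1\leq(\delta_2-\delta_1)\sum_tt\delta_2^{t-1}x_t\leq\frac B{T_1T_2}\sqrt{4T_2^3z_2}=2B\,\frac{T_2}{T_1}\sqrt{\frac{z_2}{T_2}}\to0.$$
This contradicts \eqref{equation: wedge}. \qed

\subsection{Proof of Theorem~\ref{Theorem: imperfect}}

Say that $x:Y\to\R^n$ \emph{enforces} $\alpha$ if $\E[x|\alpha]=0$ and $\alpha$ is a Nash equilibrium of the game with payoffs $g(a)+\E[x|a]$. Let
$$Q_\theta=\prod_i\big[\theta\rho,\ \max_ag_i(a)-\theta\rho\big].$$
The following lemma is the enforceability argument of \citet{FLM1994}, with the size of the transfers recorded. It does not involve the discount factors.

\begin{lemma}\label{lemma: enforce}
Under Condition~\ref{condition: rank}, for every $\theta\in(0,1]$ there is a number $X(\theta)$ with the following property. For every unit vector $\mu$ there are a profile $\alpha$ and a function $x$ enforcing it, with $|x(y)|\leq X(\theta)$ for all $y$, such that one of the following holds:\\
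(a) $\mu\cdot x(y)=0$ for all $y$, and $\mu\cdot g(\alpha)\geq\max_{w\in F}\mu\cdot w-\theta\rho|\Pi\mu|$.\\
(b) $\mu\cdot(w-g(\alpha)+x(y))\leq-\theta\rho/8$ for all $y$ and all $w\in Q_\theta$.\\
Under Condition~\ref{condition: strong}, one can take $X(\theta)=O(1/\theta)$.
\end{lemma}

\begin{proof}
We first select finitely many profiles. Each rank condition says that some minor, a polynomial in the mixed actions, is nonzero. If it holds at one point of a product of simplices, it holds on a relatively open dense subset. So for each pure $a$ we can fix a profile $\alpha^a$ that has pairwise full rank for all pairs and satisfies $|g(\alpha^a)-g(a)|\leq\theta\rho$. Likewise, for a dense set of $\alpha_{-i}$, every profile $(a_i,\alpha_{-i})$ has individual full rank for all $j\neq i$. Choosing such an $\alpha_{-i}$ near a minmax profile, together with a pure best reply, gives a profile $\alpha^{i-}$ with $g_i(\alpha^{i-})\leq\theta\rho/2$. Let $\alpha^{i+}$ be a pure profile maximizing $g_i$. Under Condition~\ref{condition: strong}, take $\alpha^a=a$ and let $\alpha^{i-}$ be the profile given by that condition, so that none of the selected profiles depends on $\theta$.

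Player $k$ is indifferent among his actions, and $\E[x_k|\alpha]=0$, if
\begin{equation}\label{equation: indifference}
\E[x_k|a_k,\alpha_{-k}]=g_k(\alpha)-g_k(a_k,\alpha_{-k})\quad\text{for all }a_k.
\end{equation}
This system is solvable when $\alpha$ has individual full rank for $k$. Since $i$ best responds at $\alpha^{i\pm}$, these profiles are enforced by setting $x_i=0$ and solving \eqref{equation: indifference} for $k\neq i$. Let $X_0\geq1$ bound $|w-g(\alpha)|+|x(y)|$ over these $2n$ profiles, all $y$, and all $w\in[0,\bar g]^n$. Put $\tau=\theta\rho/(8nX_0)$. Given $\mu$, let $i$ and $j$ index its largest and second largest coordinates in absolute value.

\textbf{Case 1: $|\mu_j|<\tau$.} Then $|\mu_i|\geq1-n\tau\geq1/2$. Use $\alpha^{i+}$ if $\mu_i>0$ and $\alpha^{i-}$ if $\mu_i<0$. In the inner product in (b), the $i$th term is at most $-\theta\rho/4$, and the others sum to at most $n\tau X_0=\theta\rho/8$. So (b) holds.

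\textbf{Case 2: $|\mu_j|\geq\tau$.} Let $a$ maximize $\mu\cdot g(a)$, and take $\alpha=\alpha^a$. The inequality in (a) holds because $g(\alpha)-g(a)\in L$. Pairwise full rank means that, up to scale, the only linear relation among the signal distributions for $i$ and $j$ is
$$\sum_{a_i}\alpha_i(a_i)\pi(\cdot|a_i,\alpha_{-i})=\sum_{a_j}\alpha_j(a_j)\pi(\cdot|a_j,\alpha_{-j}).$$
The same holds for every pair, which implies individual full rank for every player. Solve \eqref{equation: indifference} for $k\neq i,j$. Next choose $x_j$ to satisfy both \eqref{equation: indifference} for $j$ and, for all $a_i$,
$$\mu_j\E[x_j|a_i,\alpha_{-i}]=-\mu_i\big(g_i(\alpha)-g_i(a_i,\alpha_{-i})\big)-\sum_{k\neq i,j}\mu_k\E[x_k|a_i,\alpha_{-i}].$$
The right-hand sides of these two systems average to zero under $\alpha_j$ and $\alpha_i$, respectively, so the systems are jointly solvable. Finally, $x_i=-\sum_{k\neq i}\mu_kx_k/\mu_i$ satisfies \eqref{equation: indifference} for $i$, and $\mu\cdot x=0$. Taking solutions of least norm gives $|x(y)|\leq X_1/\tau$, where $X_1$ depends only on the game and the selected profiles.

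Set $X(\theta)=\max\{X_0,X_1/\tau\}$. Under Condition~\ref{condition: strong}, $X_0$ and $X_1$ do not depend on $\theta$.
\end{proof}

We use the self-generation argument of \citet{APS1990}. Suppose that $Z\subset\R^n$ is bounded, and that each $z\in Z$ can be written as $g(\alpha)+\Delta\E[z'|\alpha]$, where $z':Y\to Z$ and $\alpha$ is a Nash equilibrium for the payoffs $g(a)+\Delta\E[z'|a]$. Then every point of $Z$ is the total payoff of a PPE. The argument does not need a common discount factor: iterating the decomposition defines a public strategy profile, boundedness shows that it delivers the promised payoffs, and the one-shot deviation principle applies to each player separately.

\textbf{Step 1: Plans.} Write $K=K(\delta)<\infty$. Choose streams $h^i$ as in \eqref{equation: K} with $\sum_{i,t}|h^i_t|\leq2K$, and define
$$f_t=\frac1{2K}\sum_{\tau\geq t}\sum_i|h^i_\tau|\leq1,\qquad\kappa=\frac{\theta\rho}{2K}\leq\frac{\theta\rho}4.$$
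A \emph{plan} is a stream $p_t=(1-\theta)u_t+\theta(v+e_t)$, where $u\in S(\delta)$, $e_t\in L$, and $|e_t|\leq\rho f_t$. For any plan, \eqref{equation: U} gives $W(p)\in Q_\theta$. Also, $p_0+e\in F$ whenever $e\in L$ and $|e|\leq\theta\rho$. Hence, for every unit vector $\mu$,
\begin{equation}\label{equation: slack}
\mu\cdot p_0\leq\max_{w\in F}\mu\cdot w-\theta\rho|\Pi\mu|.
\end{equation}
Because $f_t$ is nonincreasing, shifting a plan leaves room for a transfer. Specifically, $p^\mu=\sigma p+\kappa\sum_i\mu_ih^i$ is again a plan, since $\sigma u\in S(\delta)$ and
$$\Big|e_{t+1}+\frac\rho{2K}\sum_i\mu_ih^i_t\Big|\leq\rho f_{t+1}+\frac\rho{2K}\sum_i|h^i_t|=\rho f_t.$$
Its total value is $V(\sigma p)+\kappa\mu$.

\textbf{Step 2: One period.} Assume $\Tm\geq2$. Given a plan $p$ and a unit vector $\mu$, take $\alpha$ and $x$ from Lemma~\ref{lemma: enforce}. In case (a), put $p'=p^\mu$ and $r=p_0-\kappa\Delta\mu$. In case (b), put $p'=p$ and $r=W(p)$. In both cases, $V(p)=r+\Delta V(p')$. Define $\xi(y)=r-g(\alpha)+x(y)$. Then
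\begin{equation}\label{equation: drift}
\mu\cdot\xi(y)\leq-\kappa/2\quad\text{for all }y.
\end{equation}
In case (a) this follows from \eqref{equation: slack} and $\mu\cdot\Delta\mu\geq1/2$. In case (b) it follows from $\kappa/2\leq\theta\rho/8$. Moreover, $|\xi(y)|\leq\bar X:=X(\theta)+2\sqrt n\,\bar g+1$.

\textbf{Step 3: Self-generation.} Let $\eta(\theta)=\theta^2\rho^2/(32\bar X^2)$, and assume $K^2/\Tm\leq\eta(\theta)$. Equivalently, $\Tm\geq8\bar X^2/\kappa^2$, which implies $\Tm\geq2$. Put $M=2\bar X^2/\kappa\geq\kappa$ and
$$Z=\{V(p)+s: p\text{ is a plan},\ s\in\R^n,\ |s|\leq M\}.$$
Given $z=V(p)+s\in Z$, choose a unit vector $\mu$ with $s=|s|\mu$, apply Step~2, and set
$$z'(y)=V(p')+\Delta^{-1}(s+\xi(y)).$$
Then $\Delta z'(y)=z-g(\alpha)+x(y)$. Since $x$ enforces $\alpha$, this is a decomposition of $z$ of the required kind, provided that $z'(y)\in Z$. By \eqref{equation: drift} and the convexity of $a\mapsto a^2-\kappa a$ on $[0,M]$,
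$$|s+\xi(y)|^2\leq|s|^2-\kappa|s|+\bar X^2\leq M^2-\kappa M+\bar X^2=M^2-\bar X^2\leq(1-2/\Tm)M^2\leq\dm^{\,2}M^2.$$
Hence $|\Delta^{-1}(s+\xi(y))|\leq M$, and $z'(y)\in Z$.

Thus $Z$ consists of total PPE payoffs. Taking $s=0$ and $e=0$ gives $F^*_\theta(\delta)\subseteq E(\delta)$. Under Condition~\ref{condition: strong}, $\bar X=O(1/\theta)$, so $\eta(\theta)\geq c\theta^4$. \qed

\subsection{Proof of Proposition~\ref{Proposition: K}}

Let $\lambda<\lambda'$ be discount factors with horizons $T<T'$, and put $m=\lfloor T\rfloor\geq T/2$. Since $\lambda^{m-1}\geq(1-1/T)^{T-1}\geq1/3$,
$$(\lambda')^m-\lambda^m\geq m\lambda^{m-1}(\lambda'-\lambda)\geq\frac{T'-T}{6T'}.$$
So there is a polynomial of the form $ax^m+b$, of norm at most $12T'/(T'-T)$, that equals one at whichever of $\lambda,\lambda'$ we choose and vanishes at the other.

For each $i$, multiply such polynomials over $T\in\mathcal T_i$. We obtain a polynomial $R_i(x)=\sum_tR_{i,t}x^t$ with $R_i(\delta_i)=1$, $R_i(\delta_j)=0$ for $j\notin J_i$, and
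$$\|R_i\|\leq12^{n-1}\prod_{T\in\mathcal T_i}\frac{\max\{T_i,T\}}{|T_i-T|}.$$
As $J_i$ is independent, there is $d^i\in L$ with $d^i_i=1$ and $d^i_j=0$ for $j\in J_i\setminus\{i\}$. It can be taken from a finite set that depends only on the game. The stream $h^i_t=R_{i,t}d^i$ satisfies $V_k(h^i)=R_i(\delta_k)d^i_k$, so $V(h^i)=\one_i$. Hence $K(\delta)\leq\sum_i|d^i|\,\|R_i\|$. \qed

\subsection{Proof of Theorem~\ref{Theorem: partnership}}

Put $B=|T-T'|$. Proposition~\ref{Proposition: K}, applied to the independent sets $\{1,2\}$ and $\{3,4\}$, gives $K(\delta)=O(1+\Tm/B)$ when $B>0$. Hence (ii)$\Rightarrow$(iii). Theorem~\ref{Theorem: imperfect} gives (iii)$\Rightarrow$(i). For (i)$\Rightarrow$(ii), we bound incentives by the variance of continuation payoffs, in the spirit of \citet{SW2023}.

Suppose that (i) holds and that $B/\sqrt{\Tm}$ is bounded along a subsequence. Along it $T'/T\to1$. Let $\lambda$ and $\lambda'$ be the discount factors with horizons $T$ and $T'$. Choose PPEs whose average payoffs tend to $0\in F^*(\delta)$, and let $\nu_t$ be the number of partners who shirk in period $t$. Since $g_1+g_2=-a_1-a_2-4a_3-4a_4$, we have $\sum_t\lambda^t\E\nu_t=o(T)$. Therefore, for every fixed $R$,
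\begin{equation}\label{equation: rare}
\sum_{t\leq RT}\E\nu_t=o(T).
\end{equation}

Let $\E_t$ denote expectation given the public history at the start of period $t$, and let $z_t$ be the vector of total continuation payoffs at that history. Define
$$G_t=\big(\lambda'z_{t,3}+2\lambda z_{t,1}-\lambda z_{t,2},\ \ \lambda'z_{t,4}-\lambda z_{t,1}+2\lambda z_{t,2}\big),\qquad \Sigma_t=\E_t|G_{t+1}-\E_tG_{t+1}|^2.$$
Put $m=\lceil T\rceil$. We derive incompatible bounds on $\sum_{t<m}\E\Sigma_t$.

\textbf{Lower bound.} Payoffs and signal probabilities are additive in the actions. Shirking raises the partners' own stage payoffs by $1$, $1$, $2$, and $2$, respectively. Consider a history at which each partner works with positive probability, so that none gains by switching from work to shirking. Adding the four incentive constraints gives
$$6+\frac{G_{t+1,1}(1)-G_{t+1,1}(0)}{30}+\frac{G_{t+1,2}(2)-G_{t+1,2}(0)}{30}\leq0,$$
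where the argument is the signal of period $t$. Two of the three values of $G_{t+1}$ are thus at least $90$ apart. Every signal has probability at least $1/5$, so $\Sigma_t\geq1$. At any other history, $\E_t\nu_t\geq1$. Hence $\E\Sigma_t\geq1-\E\nu_t$, and \eqref{equation: rare} gives
\begin{equation}\label{equation: lower}
\sum_{t<m}\E\Sigma_t\geq T-o(T).
\end{equation}

\textbf{Upper bound.} Put $k_s=(\lambda')^s-\lambda^s$ and $\gamma_t=(g_3(a_t),g_4(a_t))$, so that $|\gamma_t|\leq7\nu_t\leq28$. By \eqref{equation: relations} and $k_0=0$,
$$G_t=\E_t\sum_{s\geq0}k_{s+1}\gamma_{t+s},\qquad\E_tG_{t+1}-G_t=\E_t\sum_{s\geq0}(k_s-k_{s+1})\gamma_{t+s}.$$
We have $\sum_s|k_s|=B$. Since $k_s-k_{s+1}=k_s/T'+\lambda^s(1/T'-1/T)$, we also have $\sum_s|k_s-k_{s+1}|\leq2B/T'$. Consequently,
\begin{equation}\label{equation: G}
|G_t|\leq28B,\qquad|\E_tG_{t+1}-G_t|\leq56B/T'.
\end{equation}

Next, $|k_s|\leq Bs\bar\lambda^{s-1}/(TT')$, where $\bar\lambda=\max\{\lambda,\lambda'\}$. This implies $|k_s|\leq B/\Tm$ and, for fixed $R$,
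$$\sum_{s>RT}|k_s|\leq B\big((1+R)\exp(-R)+o(1)\big).$$
Split the series for $G_t$ at $s=RT$, and apply \eqref{equation: rare}, with $R+2$ in place of $R$, to the first part. We obtain
$$\max_{t\leq m}\E|G_t|\leq B\big(28(1+R)\exp(-R)+o(1)\big).$$
As $R$ is arbitrary, $\max_{t\leq m}\E|G_t|=B\cdot o(1)$.

Finally, \eqref{equation: G} gives
$$\E|G_{t+1}|^2=\E\Sigma_t+\E|\E_tG_{t+1}|^2\geq\E\Sigma_t+\E|G_t|^2-\frac{112B}{T'}\E|G_t|.$$
Summing over $t<m$ and using $|G_m|^2\leq28B|G_m|$, we get
$$\sum_{t<m}\E\Sigma_t\leq\Big(28+\frac{112m}{T'}\Big)B\max_{t\leq m}\E|G_t|=B^2\cdot o(1)=o(T).$$
This contradicts \eqref{equation: lower}. \qed

\end{document}
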